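\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\hP}{\widehat P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Martin boundaries and exact dimension]{Martin boundaries and exact dimension of harmonic measures for distance-expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and R.~Qiu studied one-sided random walks of bounded range on the tile graph of an open transitive distance-expanding map $f\colon X\to X$. They proved that the Martin boundary maps onto $X$, not always injectively, and they computed the packing dimension of the harmonic measure. We construct the surjection for walks that need be neither one-sided nor irreducible. We show that it is one-to-one outside a meager subset of $X$ which has harmonic measure zero and smaller Hausdorff dimension than $X$. In particular, $X$ is the Poisson boundary. The dimension gap can be arbitrarily small, and it is undecidable whether the exceptional set is empty. We also prove that the harmonic measure is exact dimensional, with dimension given by entropy over drift. For this it suffices that the walk commutes with the shift, converges to $X$, and has integrable upward jumps.
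\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two questions are basic in the study of random walks on hyperbolic groups: whether the geometric boundary accounts for all harmonic functions, and how large the set is on which the walk lands. Through Sullivan's dictionary, both make sense for expanding dynamical systems. The Cayley graph is then replaced by the tile graph of M.~Bonk and D.~Meyer \cite{BM17} and of P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}. This article addresses both questions for distance-expanding maps.

By the work of A.~Ancona \cite{Anc87} (see \cite[Section~27]{Woe00}), the Martin and Gromov boundaries of a hyperbolic graph agree for uniformly irreducible walks of bounded range and spectral radius less than one. S.-L.~Kong, K.-S.~Lau, and T.-K.~L.~Wong \cite{KLW17} applied this to reversible walks associated with self-similar sets. Reducible chains fall outside this theory. For special one-sided chains on words, the Martin boundary was identified by M.~Denker and H.~Sato \cite{DS01}, by K.-S.~Lau and X.-Y.~Wang \cite{LW15}, and by M.~Kesseb\"ohmer, T.~Samuel, and K.~Sender \cite{KSS17}. As for the second question, S.~Blach\`ere, P.~Ha\"issinsky, and P.~Mathieu \cite{BHM08,BHM11} showed that on groups the entropy equals the Green drift, and obtained the entropy over drift formula for the dimension of harmonic measures of hyperbolic groups. R.~Tanaka \cite{Ta19} proved this formula under a first moment condition. The corresponding study for distance-expanding maps was begun by Z.~Li and R.~Qiu \cite{LQ24}, whose setting we adopt.

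Throughout, $f\colon X\to X$ is an open, topologically transitive, distance-expanding map of an infinite compact metric space, and $\alpha$ is a sufficiently fine Markov partition. The vertices of the \emph{tile graph} $\Gamma$ are the finite words $u=u_1\dots u_n$ allowed by $\alpha$. Such a word has \emph{level} $|u|=n$ and \emph{tile} $A_u=\bigcap_{i=1}^n f^{-(i-1)}A_{u_i}$. The empty word $o$ has tile $X$. Distinct vertices are adjacent when their tiles meet and their levels differ by at most one. We write $d$ for the graph distance and $\sigma$ for the map deleting the first letter, with $\sigma o=o$. The Gromov boundary of $\Gamma$ is $X$, and dimensions refer to an $a$-visual metric $\rho$ with $a>0$ sufficiently small.

Let $P$ be a transition probability on $\Gamma$, put $\hP(u,v)=P(u)(\{v\})$, and let $\{Z_n\}$ be the associated random walk, started at $o$ unless stated otherwise. If $Z_n$ converges almost surely to a point $Z_\infty\in X$, the law $\nu$ of $Z_\infty$ is the \emph{harmonic measure}. The results of \cite{LQ24} require all of the first four conditions below.

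\medskip
\noindent\textbf{Assumptions:}
\begin{itemize}
\item[(A)] For some integer $R\ge1$, $\hP(u,v)>0$ implies $d(u,v)\le R$.
\item[(B)] $\hP(u,v)>0$ implies $|v|>|u|$.
\item[(C)] $\hP(u,v)>0$ for every neighbor $v$ of $u$ of level $|u|+1$.
\item[(D)] $\sigma_*P(u)=P(\sigma u)$ whenever $u\ne o$.
\item[(C$'$)] $\hP(u,v)$ has a positive lower bound over the pairs in which $v$ is obtained by appending one letter to $u$.
\item[(D$'$)] For some $N\ge0$, $\sigma_*P(u)=P(\sigma u)$ whenever $|u|>N$.
\end{itemize}
\medskip

Under (A)--(D), Li and Qiu proved that the identity of $\Gamma$ extends to a surjection $\Phi$ from the Martin boundary $\partial_M\Gamma$ to $X$, and that $\Phi$ may fail to be injective \cite[Theorems~1.1 and~1.2]{LQ24}. This leaves open how large the failure can be, and whether $X$ is the Poisson boundary.

We call $P$ \emph{admissible} if it satisfies (A), (C$'$), and (D$'$), and every vertex is transient. Every $P$ satisfying (A)--(D) is admissible; see Subsection~\ref{ss:adm}. An admissible walk may also move sideways and backwards, and it need not be irreducible.

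\begin{theorem}\label{thm:martin}
Let $P$ be admissible. Then the identity of $\Gamma$ extends continuously to a surjection $\Phi\colon\partial_M\Gamma\to X$. Put $E=\{x\in X:\#\Phi^{-1}(x)>1\}$.
\begin{enumerate}
\item[(i)] The number of minimal points in $\Phi^{-1}(x)$ is bounded independently of $x$.
\item[(ii)] $E$ is a meager $F_\sigma$ set and $\nu(E)=0$. In particular, $(X,\nu)$ is the Poisson boundary of $(\Gamma,P)$.
\item[(iii)] $\dim_HE<\dim_HX$.
\item[(iv)] If \textup{(B)} holds, then one nowhere dense compact set contains the $\omega$-limit sets of all points of $E$. Thus $E$ is null for every ergodic invariant probability measure of full support.
\end{enumerate}
\end{theorem}

We do not know whether (iv) holds without (B). The next theorem shows that there is no uniform gap in (iii), that there is no effective criterion for $E$ to be empty, and that (C$'$) cannot be dropped.

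\begin{theorem}\label{thm:examples}
Consider full shifts, with the partition into one-letter cylinders.
\begin{enumerate}
\item[(i)] On $q\ge2$ letters, some $P$ satisfying \textup{(A)--(D)} has $\dim_HE=\frac{\log(q-1)}{\log q}\dim_HX$.
\item[(ii)] No algorithm decides, given the alphabet and a rational $P$ satisfying \textup{(A)--(D)} with $R=3$, whether $\Phi$ is a homeomorphism.
\item[(iii)] For some $P$ satisfying \textup{(A)}, \textup{(B)}, and \textup{(D)}, $(X,\nu)$ is not the Poisson boundary.
\end{enumerate}
\end{theorem}

We turn to dimension. Let $G(u,v)=\sum_{n\ge0}\hP^{(n)}(u,v)$ be the Green function. The \emph{drift}, the \emph{Green drift}, and the \emph{asymptotic entropy} are
\[
l=\lim_{n\to\infty}\frac{|Z_n|}n,\qquad l_G=\lim_{n\to\infty}\frac{-\log G(o,Z_n)}n,\qquad h=\lim_{n\to\infty}\frac{-\log\hP^{(n)}(o,Z_n)}n.
\]
Under (A)--(D), the packing dimension of $\nu$ is $l_G/(al)$ by \cite[Theorem~1.3]{LQ24}. For the Hausdorff dimension, only the upper bound $h/(al)$ is deduced there. We prove equality, and we remove (A), (B), and (C).

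\begin{theorem}\label{thm:dim}
Suppose that $P$ satisfies either \textup{(D)}, or \textup{(C$'$)} and \textup{(D$'$)}. Suppose also that $\bE_u|Z_1|<\infty$ for all $u$, and that $Z_n$ converges almost surely to a point of $X$. Then the limits $l$, $l_G$, and $h$ exist almost surely and are finite constants, with $l>0$ and $l_G=h$. The limit defining $h$ also holds in $L^1$. Moreover,
\[
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\frac h{al}\qquad\text{for $\nu$-a.e.\ }x\in X.
\]
In particular, the Hausdorff and packing dimensions of $\nu$ both equal $h/(al)$.
\end{theorem}

All admissible walks satisfy these hypotheses. Convergence is needed to define $\nu$, and the theorem is false without the integrability hypothesis (Remark~\ref{rem:moment}). No moment condition is placed on sideways or backward jumps.

Finally, we strengthen the quasi-invariance of $\nu$ proved in \cite{LQ24}, and we obtain the fundamental inequality together with its equality case. Let $\lambda$ be the measure of maximal entropy of $f$.

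\begin{theorem}\label{thm:inv}
Under the hypotheses of Theorem~\ref{thm:dim}, there is a unique ergodic $f$-invariant probability measure $\mu$ with $\nu\ll\mu$, and $h_\mu(f)=h/l$. Hence $h\le l\,\htop(f)$, with equality if and only if $\nu\ll\lambda$. If $P$ is admissible, then $C^{-1}\mu\le\nu\le C\mu$ for some constant $C$.
\end{theorem}

The paper is arranged as follows. Section~\ref{s:pre} collects the known results that we use. In Section~\ref{s:walk}, we decompose the walk at last exit times and construct $\mu$. Such decompositions are familiar on trees and regular languages \cite{LPP96,NW02,Gi16}. Here they apply even though the walk need not remain in a cone.

Section~\ref{s:martin} contains the proofs of Theorems~\ref{thm:martin} and~\ref{thm:examples}. In place of Ancona's inequality, we show that all Doob transforms have a common positive speed. Two of them with the same limit $x$ can then cross over to each other at many levels, unless the orbit of $x$ stays often near a small compact set.

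In Section~\ref{s:dim}, we prove Theorems~\ref{thm:dim} and~\ref{thm:inv}. The walk need not track a geodesic, so we show instead that most subwords of $Z_n$ are close to those of an address of $Z_\infty$.

\section{Preliminaries}\label{s:pre}

We recall facts about tiles, entropy, and Martin boundaries. Unnumbered constants $C$ may change from line to line.

\subsection{Tiles and visual metrics}

Let $\Gamma_k$ be the set of vertices of level $k$. A \emph{descendant} of $u$ is a word beginning with $u$, and a \emph{child} is a descendant of level $|u|+1$. We use the standard properties of Markov partitions \cite[Section~4.5]{PU10}. Each tile is the closure of its interior and is the union of the tiles of its children. Distinct tiles of one level have disjoint interiors. Hence, if $A_v\subseteq A_u$ and $|v|\ge|u|$, then $v$ is a descendant of $u$. We have $f^pA_u=A_{\sigma^pu}$ for $p<|u|$. By transitivity, for each word $v$ there is $m$ such that every $u$ has a proper descendant of level at most $|u|+m$ that ends with $v$.

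Any two $a$-visual metrics are bi-Lipschitz equivalent. By \cite[Appendix~A]{LQ24}, we may therefore assume that for some $\xi>0$,
\begin{equation}\label{eq:sim}
\rho(fx,fy)=e^a\rho(x,y)\qquad\text{whenever }\rho(x,y)<\xi.
\end{equation}
By the same appendix, there are $C_0\ge1$ and points $x_u$ such that for all $u,v\in\Gamma$,
\begin{equation}\label{eq:tile}
B\bigl(x_u,C_0^{-1}e^{-a|u|}\bigr)\subseteq A_u,\qquad \diam(A_u\cup A_v)\le C_0e^{-a(|u|-d(u,v))}.
\end{equation}
Vertices $v_n$ converge to $x\in X$ when $|v_n|\to\infty$ and $\rho(x,A_{v_n})\to0$.

\begin{lemma}\label{lem:local}
Let $C>0$. For every sufficiently large $M$, all $k\ge M$, and all $x\in X$, the map $\sigma^{k-M}$ is injective on
$\{v:|v|>k-M,\ A_v\subseteq B(x,Ce^{-ak})\}$.
The number of tiles of level $k$ meeting $B(x,Ce^{-ak})$ is bounded independently of $x$ and $k$.
\end{lemma}

\begin{proof}
If $2Ce^{-aM}<\xi$, then $f^{k-M}$ is injective on $B(x,Ce^{-ak})$ by \eqref{eq:sim}. Two words in the given set with the same image thus have the same tile and the same level, so they are equal. Applying this with $C+C_0$, we see that the tiles in the last assertion inject into $\Gamma_M$ when $k\ge M$.
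\end{proof}

\subsection{Entropy and dimension}

The coding of $f$ by $\alpha$ is finite-to-one. Consequently $\htop(f)>0$, and $f$ has a unique measure of maximal entropy $\lambda$. It is the image of the Parry Markov measure and has full support. Since $f$ is expansive, $m\mapsto h_m(f)$ is upper semicontinuous on invariant probability measures. See \cite{PU10,Wa82}.

By \eqref{eq:sim}, Bowen balls of small radius $\delta$ are the metric balls $B(x,\delta e^{-an})$. Hence Bowen's topological entropy of a set is $a$ times its Hausdorff dimension, and $\dim_HX=\htop(f)/a$. The Brin--Katok theorem \cite{BK83} becomes
\begin{equation}\label{eq:BK}
\lim_{r\to0}\frac{\log m(B(x,r))}{\log r}=\frac{h_m(f)}a\qquad m\text{-a.e.}
\end{equation}
for ergodic $m$. Let $V(x)$ be the set of limit points of the measures $\frac1n\sum_{k<n}\delta_{f^kx}$. A theorem of R.~Bowen \cite[Theorem~2]{Bo73} becomes
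\begin{equation}\label{eq:Bowen}
\dim_H\{x:h_m(f)\le t\text{ for some }m\in V(x)\}\le t/a.
\end{equation}

\subsection{Martin boundaries and Doob transforms}

We write $\bP_u$ for the law of the walk started at $u$, $\bP=\bP_o$, and $\cF_n$ for the $\sigma$-field generated by $Z_0,\dots,Z_n$. Let $F(u,v)$ be the $\bP_u$-probability of visiting $v$. A \emph{path} is a sequence $(w_n)$ with $\hP(w_n,w_{n+1})>0$ for all $n$.

Suppose that $P$ has bounded range and that every vertex is transient and accessible from $o$. The Martin boundary consists of the pointwise limits $K(\cdot,\zeta)$ of the kernels $K(\cdot,v)=G(\cdot,v)/G(o,v)$ as $|v|\to\infty$. These limits are harmonic. Call a superharmonic function $g\ge0$ \emph{normalized} if $g(o)=1$. It satisfies $g(u)\ge F(u,v)g(v)$. The \emph{$g$-process} is the possibly killed chain on $\{g>0\}$ with transitions $\hP(u,v)g(v)/g(u)$, started at $o$. Its law $\bP^g$ satisfies
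\begin{equation}\label{eq:Doob}
\bP^g(Z_n=u)=\hP^{(n)}(o,u)g(u).
\end{equation}

We use the following facts from \cite{Dy69}, which do not require irreducibility. The Martin boundary with the exit distribution is the Poisson boundary. Every normalized harmonic function is a mixture of the minimal functions $K(\cdot,\zeta)$, and its process is the corresponding mixture of their processes. If $g$ is minimal, then events invariant under the time shift are $\bP^g$-trivial.

It follows that for distinct normalized minimal harmonic functions $g$ and $g'$,
\begin{equation}\label{eq:ratio}
g'(Z_n)/g(Z_n)\to0\qquad\bP^g\text{-a.s.}
\end{equation}
Indeed, this nonnegative supermartingale converges to a constant $c$. Fatou's lemma gives $g'\ge cg$, and the minimality of $g'$ forces $c=0$.

\section{Shift-invariant random walks on tile graphs}\label{s:walk}

In this section, $P$ satisfies either (D), in which case we put $N=0$, or (C$'$) and (D$'$). We assume that $\bE_u|Z_1|<\infty$ for all $u$ and that $|Z_n|\to\infty$ almost surely.

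\subsection{Cut times}

We call $n$ a \emph{cut time} if $|Z_n|\ge N$ and $|Z_i|>|Z_n|$ for all $i>n$. It is an \emph{$s$-cut time} if moreover $Z_n$ ends with the word $s$. Let $\bP_u^+$ be the restriction of $\bP_u$ to the event that $0$ is a cut time.

If $|u|\ge N+p$, then $\sigma^p_*P(u)=P(\sigma^pu)$. By induction, for $v_0=\sigma^pu$ and $v_1,\dots,v_n$ of level greater than $N$,
\begin{equation}\label{eq:proj}
\bP_u(\sigma^pZ_1=v_1,\dots,\sigma^pZ_n=v_n)=\prod_{i=1}^n\hP(v_{i-1},v_i).
\end{equation}
In particular, $\sigma^p$ maps $\bP_u^+$ to $\bP^+_{\sigma^pu}$.

\begin{lemma}\label{lem:cut}
There are $s\in\Gamma_N$, $m_0\ge0$, and $c_1>0$ such that, for every $u$, with $\bP_u$-probability at least $c_1$ there is an $s$-cut time in $[0,m_0]$ and $|Z_n|>|u|$ for all $n\ge1$. Consequently,
\begin{equation}\label{eq:green}
\sum_{v\in\Gamma_k}G(o,v)\le1/c_1\qquad\text{for all }k.
\end{equation}
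\end{lemma}

\begin{proof}
Since $|Z_n|\to\infty$, cut times exist. So $\bP_u^+\ne0$ for some $u$, and then $\bP_s^+\ne0$ for the word $s$ formed by the last $N$ letters of $u$. Under (D), all the measures $\bP_u^+$ have the same mass, and we take $m_0=0$. Under (C$'$), the walk can pass through successive children to a proper descendant ending with $s$ in boundedly many steps, and have a cut time there. For \eqref{eq:green}, note that each visit to $\Gamma_k$ is the last one with conditional probability at least $c_1$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $H_k$ be events such that for each $n$ we have $\bP(H_k\mid\cF_n)\ge c$ for all large $k$. Then almost surely the set of $k$ for which $H_k$ occurs has upper density at least $c$.
\end{lemma}

\begin{proof}
Let $\Delta$ be this upper density. The reverse Fatou lemma gives $\bE(\Delta\mid\cF_n)\ge c$ for all $n$, and $\bE(\Delta\mid\cF_n)\to\Delta$ almost surely.
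\end{proof}

By these two lemmas, the $s$-cut times $\tau_0<\tau_1<\cdots$ almost surely form a set of positive upper density. Put
\[
\ell_k=|Z_{\tau_k}|-N,\qquad \omega_k=(\sigma^{\ell_k}Z_{\tau_k+n})_{n\ge0}.
\]
Let $\bQ$ be $\bP_s^+$ normalized to mass one. For a trajectory from $s$, let $\tau$ be its first positive $s$-cut time, let $L=|Z_\tau|-N$, and let $T$ map it to $(\sigma^LZ_{\tau+n})_{n\ge0}$. Then $\omega_{k+1}=T\omega_k$, $\tau(\omega_k)=\tau_{k+1}-\tau_k$, and $L(\omega_k)=\ell_{k+1}-\ell_k\ge1$.

\begin{lemma}\label{lem:regen}
Each $\omega_k$ has law $\bQ$, and $T$ preserves $\bQ$ and is mixing. Both $\tau$ and $L$ are $\bQ$-integrable, and $|Z_n|/n\to l=\bE_\bQ L/\bE_\bQ\tau$ almost surely.
\end{lemma}

\begin{proof}
If $n$ is a cut time, then $Z_0,\dots,Z_n$ determine which earlier times are cut times. Thus $\{\tau_k=n\}$ is the intersection of an event in $\cF_n$ with the event that $n$ is a cut time. By the Markov property and \eqref{eq:proj}, $\omega_k$ has law $\bQ$ and is independent of $(Z_0,\dots,Z_{\tau_k})$. In particular, $T^k\omega_0$ is independent of the first $k$ steps of $\omega_0$. This proves invariance and mixing.

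By the ergodic theorem, $\tau_k/k\to\bE_\bQ\tau$. The limit is finite because $\{\tau_k\}$ has positive upper density.

Put $U_n=\sum_{i<n}(|Z_{i+1}|-|Z_i|)^+$. By (D$'$), the conditional law of each summand given $\cF_i$ is one of finitely many integrable laws. So on an enlarged probability space, $U_n$ is bounded by the partial sums of an i.i.d.\ integrable sequence. Hence $U_n=O(n)$ almost surely, and the variables $|Z_n|/n\le U_n/n$ are uniformly integrable. The stationary ergodic sequence $U_{\tau_{k+1}}-U_{\tau_k}$ therefore has finite mean, and so it is $o(k)$. It bounds both $L(\omega_k)$ and the nonnegative numbers $|Z_n|-|Z_{\tau_k}|$ for $\tau_k\le n\le\tau_{k+1}$. Since $\ell_k/k\to\bE_\bQ L$, the lemma follows.
\end{proof}

\subsection{Admissible walks}\label{ss:adm}

Assume (A) and (D$'$). By \eqref{eq:tile} and Lemma~\ref{lem:local}, there is $M>N+R$ such that $\sigma^{|u|-M}$ is injective on the support of $P(u)$ whenever $|u|\ge M$. Hence $\hP$ takes finitely many values. We denote the least positive one by $\epsilon$. In particular, (A)--(D) imply admissibility.

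By \eqref{eq:tile}, every path satisfies
\begin{equation}\label{eq:path}
\diam\bigcup_nA_{w_n}\le C_0e^{aR}\sum_ne^{-a|w_n|}.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $P$ be admissible. There are $\theta\in(0,a]$ and $\kappa,C,r,c_2>0$ such that for all $u$ and $n$,
\begin{equation}\label{eq:exp}
\bE_ue^{-\theta(|Z_n|-|u|)}\le Ce^{-\kappa n}.
\end{equation}
The walk converges $\bP_u$-almost surely to a point of $X$, and
\begin{equation}\label{eq:inside}
\bP_u\bigl(B(Z_\infty,re^{-a|u|})\subseteq A_u\bigr)\ge c_2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, each new minimum of the level is the last one with conditional probability at least $c_1$. So $\bE_u(|u|-\min_i|Z_i|)\le R/c_1$. The difference $|Z_n|-\min_i|Z_i|$ is at least the number of cut times in $[0,n)$, whose mean is at least $c_1\lfloor n/(m_0+1)\rfloor$. Hence there is $n_0$ with $\bE_u(|Z_{n_0}|-|u|)\ge1$ for all $u$. For small $\theta>0$,
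\[
\bE_ue^{-\theta(|Z_{n_0}|-|u|)}\le1-\theta+\theta^2R^2n_0^2\le1-\theta/2.
\]
Iteration gives \eqref{eq:exp}, and convergence follows from \eqref{eq:path}.

By \eqref{eq:exp} and Markov's inequality, $\sum_ne^{-\theta(|Z_n|-|v|)}\le C$ with $\bP_v$-probability at least $1/2$, uniformly in $v$. Since $\theta\le a$, \eqref{eq:path} gives $\diam(A_v\cup\{Z_\infty\})\le C'e^{-a|v|}$ on this event. Fix $m$ with $C'e^{-am}\le(2C_0)^{-1}$, and take for $v$ a descendant of $u$ of level $|u|+m$ with $x_u\in A_v$. Then \eqref{eq:inside} holds with $r=(2C_0)^{-1}$ and $c_2=\epsilon^m/2$.
\end{proof}

\subsection{The invariant measure}

\begin{prop}\label{prop:mu}
If $Z_n$ converges almost surely to a point of $X$, then $\nu\ll\mu$ for an ergodic $f$-invariant probability measure $\mu$. If $P$ is admissible, then $C^{-1}\mu\le\nu\le C\mu$ for some $C$.
\end{prop}

\begin{proof}
We have $Z_\infty(\omega_k)=f^{\ell_k}Z_\infty$. Thus $Z_\infty$ is defined $\bQ$-almost everywhere and $Z_\infty\circ T=f^LZ_\infty$. Define
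\[
\mu=\frac1{\bE_\bQ L}\,\bE_\bQ\sum_{j=0}^{L-1}\delta_{f^jZ_\infty}.
\]
This measure is invariant because $T$ preserves $\bQ$. It is ergodic because $f^{-1}W=W$ implies that $\{Z_\infty\in W\}$ is $T$-invariant. Under (D), we have $\ell_0=0$, so $\nu$ is the $\bQ$-law of $Z_\infty$ and $\nu\le(\bE_\bQ L)\mu$.

Now assume (C$'$) and (D$'$). For $|v|\ge N$, let $\nu_v^+$ be the image of $\bP_v^+$ under $Z_\infty$. Choose a proper descendant $u$ of $s$ with $\sigma^pu=v$ for some $p$. The walk can pass from $s$ to $u$ through children, so $\nu_u^+$ is bounded by a multiple of $\nu_s^+$, and hence by a multiple of $\mu$. Also $f^p_*\nu_u^+=\nu_v^+$, and $v$ is accessible from $o$. Thus, for some constants $C_v$,
\[
\nu_v^+\le C_v\mu\qquad\text{and}\qquad\nu_v^+\le C_v\nu.
\]
For any $p\ge0$, decompose the walk at its first cut time of level at least $N+p$. As in Lemma~\ref{lem:regen}, this expresses $f^p_*\nu$ as a convex combination of the normalizations of the nonzero $\nu_v^+$. Taking $p=0$ gives $\nu\ll\mu$.

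Under (A), the last time at which the level is at most $N+p+R$ is a cut time of level greater than $N+p$. So only the finitely many $v$ with $|v|\le N+R$ occur in the combination. Hence $\nu\le C\mu$ and $f^p_*\nu\le C\nu$, with $C$ independent of $p$. Since $\nu\ll\mu$, the ergodic theorem gives $\frac1n\sum_{p<n}f^p_*\nu\to\mu$ on every Borel set. Therefore $\mu\le C\nu$.
\end{proof}

\section{Fibers of the Martin boundary}\label{s:martin}

In the first three subsections, $P$ is admissible and we prove Theorem~\ref{thm:martin}. The last subsection is devoted to Theorem~\ref{thm:examples}.

\subsection{The natural surjection}

Let $g$ be a normalized superharmonic function. By (C$'$), $g(u)\le\epsilon^{-|u|}$. Hence \eqref{eq:Doob} and \eqref{eq:exp} give, for a small $\gamma>0$,
\begin{equation}\label{eq:speed}
\bP^g(|Z_n|\le\gamma n)\le C\epsilon^{-\gamma n}e^{\theta\gamma n-\kappa n}\le Ce^{-\gamma n}.
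\end{equation}
Trajectories killed before time $n$ are not counted here. The constants do not depend on $g$.

Let $\cH_x$ be the set of normalized harmonic functions whose process converges almost surely to $x\in X$.

\begin{prop}\label{prop:Phi}
The identity of $\Gamma$ extends continuously to a surjection $\Phi\colon\partial_M\Gamma\to X$, and $K(\cdot,\zeta)\in\cH_{\Phi(\zeta)}$. For $x\in X$, the following are equivalent: $x\in E$; $\#\cH_x>1$; $\Phi^{-1}(x)$ contains two minimal points.
\end{prop}

\begin{proof}
Suppose that $v_i\to\zeta\in\partial_M\Gamma$ in the Martin topology and that $v_i\to x$ in $\Gamma\cup X$. Put $g_i=K(\cdot,v_i)$ and $g=K(\cdot,\zeta)$. The $g_i$-process almost surely has finite lifetime and ends at $v_i$. If $|v_i|>Rn$, it is alive at time $n$. Summing \eqref{eq:speed} over the times from $n$ on and using \eqref{eq:path}, we get
\[
\bP^{g_i}\bigl(\diam(A_{Z_n}\cup A_{v_i})\le Ce^{-a\gamma n}\bigr)\ge1-Ce^{-\gamma n}.
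\]
For fixed $n$, the laws \eqref{eq:Doob} are carried by one finite set and converge as $i\to\infty$. So $\rho(x,A_{Z_n})\le Ce^{-a\gamma n}$ with $\bP^g$-probability at least $1-Ce^{-\gamma n}$. By \eqref{eq:speed} and the Borel--Cantelli lemma, $g\in\cH_x$.

Thus $x$ is determined by $\zeta$, and we put $\Phi(\zeta)=x$. By compactness of $\Gamma\cup X$, every sequence of vertices tending to $\zeta$ tends to $\Phi(\zeta)$. Both compactifications are metrizable, so the extension is continuous. Its image is compact and contains $\Gamma$, so it is onto.

The representing measure of any $g\in\cH_x$ must be carried by the minimal points of $\Phi^{-1}(x)$, since the process of $\zeta$ converges to $\Phi(\zeta)$. This gives the equivalences.
\end{proof}

\subsection{Paths of definite speed}

For an integer $D\ge1$, a \emph{$D$-path} is a path $(w_n)_{n\ge0}$ with $|w_n|\ge|w_0|+n/D$ for all $n$. An initial segment of a $D$-path, continued through successive children, is again a $D$-path. By \eqref{eq:path}, a $D$-path converges to a point $x$, and for a constant $C_D$,
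\begin{equation}\label{eq:Dpath}
A_{w_n}\subseteq B\bigl(x,C_De^{-a(|w_0|+n/D)}\bigr).
\end{equation}

For any path with $|w_n|\to\infty$ and any $k\ge|w_0|$, let $t_k$ be the last time at which the level is at most $k$. Then $k-R<|w_{t_k}|\le k$. Moreover,
\begin{equation}\label{eq:good}
\text{if $t_{k+i}-t_k\le Di$ for all $i\ge1$, then $(w_{t_k+n})_{n\ge0}$ is a $D$-path.}
\end{equation}
Indeed, for $n\ge1$ and $i=\lceil n/D\rceil-1$ we have $t_k+n>t_{k+i}$, so $|w_{t_k+n}|\ge k+i+1$.

The following form of the Hardy--Littlewood maximal inequality supplies many such $k$.

\begin{lemma}\label{lem:max}
Let $(b_k)$ be nonnegative and nondecreasing, with $\limsup b_k/k\le\beta$, and let $D>2\beta$. The set of $k$ such that $b_{k+i}-b_k\le Di$ for all $i\ge1$ has lower density at least $1-2\beta/D$.
\end{lemma}

\begin{proof}
If $n$ is large and $k\le n<i$, then $b_{k+i}\le b_{2i}\le Di$. So each exceptional $k\le n$ has $b_{k+i}-b_k>Di$ for some $i\le n$. Choosing from left to right, we cover the exceptional $k\le n$ by disjoint intervals $[k,k+i)$ of this kind. Their total length is at most $b_{2n}/D$.
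\end{proof}

Fix $D$. Let $\Lambda(u)$ be the set of limits of $D$-paths from $u$. It is compact by (A) and \eqref{eq:Dpath}. Let $O(u)$ be the union of the interiors of all tiles on these paths, and put
\[
Y(u)=\Lambda(u)\setminus O(u).
\]
This compact set has holes at most scales around each of its points, in the spirit of mean porosity \cite{KR97}. The next lemma exploits this.

\begin{lemma}\label{lem:null}
The set $Y(u)$ is null for the harmonic measure of every admissible transition probability $P'$. In particular, $\nu(Y(u))=\lambda(Y(u))=0$.
\end{lemma}

\begin{proof}
In this proof, $Z_n$, $\bP$, $\epsilon$, $r$, and $c_2$ refer to $P'$, while paths refer to $P$. We may assume that $R$ bounds both ranges.

Put $\phi(v)=\bP_v(Z_\infty\notin Y(u))$. By martingale convergence, $\phi(Z_n)\to0$ almost surely on $\{Z_\infty\in Y(u)\}$. Let $z_k$ be the first vertex of level at least $k$ visited by the walk, so that $k\le|z_k|<k+R$. By \eqref{eq:inside} and Lemma~\ref{lem:density}, almost surely
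\begin{equation}\label{eq:anchor}
B\bigl(Z_\infty,re^{-a(k+R)}\bigr)\subseteq A_{z_k}
\end{equation}
for a set of $k$ of upper density at least $c_2$.

Choose an integer $D'>4D/c_2$, and then $m\ge2R$ with $C_{D'}e^{-a(m-R)}\le re^{-aR}$. Suppose that $Z_\infty\in Y(u)$, and take a $D$-path $(w_n)$ from $u$ to $Z_\infty$. It has $t_k\le Dk$. By Lemma~\ref{lem:max} and \eqref{eq:good}, there are infinitely many $k$ for which \eqref{eq:anchor} holds and the vertex $v=w_{t_{k+m}}$ starts a $D'$-path to $Z_\infty$.

For these $k$, \eqref{eq:Dpath} gives $A_v\subseteq A_{z_k}$. Since $|z_k|\le|v|\le|z_k|+m$, the vertex $v$ is reached from $z_k$ through at most $m$ children. The interior of $A_v$ misses $Y(u)$, so $\phi(v)\ge c_2$ by \eqref{eq:inside}. Hence $\phi(z_k)\ge\epsilon^mc_2$ infinitely often. It follows that $\bP(Z_\infty\in Y(u))=0$.

Finally, $\lambda$ is the harmonic measure of the admissible walk that appends letters according to the Parry chain.
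\end{proof}

Choose $M\ge N+R$ as in Lemma~\ref{lem:local} for the constant $3C_De^{aR}$, and put
\[
Y=\bigcup_{M-R<|u|\le M}Y(u).
\]
This set is compact and $\lambda$-null, hence nowhere dense. The following lemma replaces the Harnack inequality. Distances to the empty set are taken to be infinite.

\begin{lemma}[Crossing lemma]\label{lem:cross}
For each $\delta>0$ there are $j\ge1$ and $c>0$ with the following property. Suppose that $k\ge M$ and $\rho(f^{k-M}x,Y)\ge\delta$. If $(w_n)$ and $(w_n')$ are $D$-paths converging to $x$ and starting at levels in $(k-R,k]$, then $F(w_0,w_j')\ge c$.
\end{lemma}

\begin{proof}
For $M-R<|u|\le M$, the set $\{y\in\Lambda(u):\rho(y,Y)\ge\delta\}$ is a compact subset of $O(u)$. So there are $r_0>0$ and $M'$ such that, for each such $u$ and $y$, the ball $B(y,r_0)$ lies in a tile $A_v$, where $|v|\le M'$ and $v$ is on a $D$-path from $u$. Choose $j$ with
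\[
M-R+j/D\ge M'\qquad\text{and}\qquad C_De^{-a(M-R+j/D)}\le r_0.
\]

Put $p=k-M$, $u=\sigma^pw_0$, and $y=f^px$. By \eqref{eq:proj}, $(\sigma^pw_n)$ and $(\sigma^pw_n')$ are $D$-paths converging to $y$. In particular, $y\in\Lambda(u)$; let $v$ be as above. By \eqref{eq:Dpath} and the choice of $j$, the word $\sigma^pw_j'$ is a descendant of $v$. So an initial segment of a $D$-path leads from $u$ to $\sigma^pw_j'$. Its length is at most $D(|\sigma^pw_j'|-|u|)\le DR(j+1)$.

By \eqref{eq:proj}, this segment lifts to an initial segment of a $D$-path from $w_0$, ending at a vertex $z$ with $\sigma^pz=\sigma^pw_j'$. By \eqref{eq:Dpath}, both $A_z$ and $A_{w_j'}$ lie in $B(x,3C_De^{aR}e^{-ak})$. Lemma~\ref{lem:local} gives $z=w_j'$. Therefore $F(w_0,w_j')\ge\epsilon^{DR(j+1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:martin}}

The map $\Phi$ was constructed in Proposition~\ref{prop:Phi}. Put $\beta=(1+\log(1/\epsilon))/\gamma$, fix an integer $D\ge8\beta$, and let $M$ and $Y$ be as above.

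Let $g\in\cH_x$, and let $(w_n)$ be a typical trajectory of the $g$-process. By \eqref{eq:speed}, $t_k\le k/\gamma$ for large $k$. Along the trajectory, $\log g$ increases by at most $\log(1/\epsilon)$ in each step. It is also bounded below, since $1/g(Z_n)$ is a nonnegative $\bP^g$-supermartingale. Hence
\[
b_k=t_k+\sum_{n<t_k}\Bigl(\log\frac{g(w_n)}{g(w_{n+1})}\Bigr)^+
\]
satisfies $\limsup b_k/k\le\beta$. Call $k$ \emph{good} if $b_{k+i}-b_k\le Di$ for all $i\ge1$. By Lemma~\ref{lem:max}, the good $k$ have lower density at least $3/4$. If $k$ is good, then $(w_{t_k+n})_n$ is a $D$-path by \eqref{eq:good}. Since $t_k+j\le t_{k+Rj}$, we also have
\begin{equation}\label{eq:drop}
g(w_{t_k+j})\ge e^{-DRj}g(w_{t_k})\qquad\text{for all }j\ge1.
\end{equation}

\smallskip
\emph{Proof of \textup{(i)}.} By \eqref{eq:Dpath} and Lemma~\ref{lem:local}, at most $C_1$ vertices with level in $(k-R,k]$ start a $D$-path to $x$, where $C_1$ does not depend on $k$ or $x$. Suppose that $q>2C_1$ distinct minimal points lie over $x$, and take a typical trajectory for each. Infinitely many $k$ are good for more than $q/2$ of these trajectories. So two of them, corresponding to functions $g\ne g'$, have infinitely many common vertices. By \eqref{eq:ratio}, both $g'/g$ and $g/g'$ tend to zero along these vertices, which is impossible.

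\smallskip
\emph{Claim.} If $x\in E$, then $m(Y)\ge1/2$ for every $m\in V(x)$.
\smallskip

Take distinct minimal $g,g'\in\cH_x$ and typical trajectories $(w_n)$, $(w_n')$, with last exit times $t_k$, $t_k'$. Fix $\delta>0$, and let $j$ and $c$ be given by Lemma~\ref{lem:cross}. Suppose that $k\ge M$ is good for both trajectories and that $\rho(f^{k-M}x,Y)\ge\delta$. The lemma gives
\[
g'(w_{t_k})\ge c\,g'(w'_{t_k'+j})\qquad\text{and}\qquad g(w'_{t_k'})\ge c\,g(w_{t_k+j}).
\]
Combining these with \eqref{eq:drop}, we obtain
\begin{equation}\label{eq:product}
\frac{g'(w_{t_k})}{g(w_{t_k})}\cdot\frac{g(w'_{t_k'})}{g'(w'_{t_k'})}\ge c^2e^{-2DRj}.
\end{equation}
Both factors tend to zero by \eqref{eq:ratio}, so there are only finitely many such $k$. The levels good for both trajectories have lower density at least $1/2$. Hence the closed $\delta$-neighborhood of $Y$ has measure at least $1/2$ for each $m\in V(x)$. Letting $\delta\to0$ proves the claim.

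\smallskip
\emph{Proof of \textup{(ii)}.} By Lemma~\ref{lem:null} and Proposition~\ref{prop:mu}, $\mu(Y)=0$ and $V(x)=\{\mu\}$ for $\nu$-almost every $x$. The claim gives $\nu(E)=0$, and in the same way $\lambda(E)=0$. The set $E$ is the union of the closed sets $\{x:\diam\Phi^{-1}(x)\ge1/n\}$. These are $\lambda$-null, hence nowhere dense. Finally, $\Phi$ restricts to a Borel bijection between sets of full harmonic measure, so it is an isomorphism of measure spaces.

\smallskip
\emph{Proof of \textup{(iii)}.} We may assume that $E\ne\emptyset$. The invariant probability measures with $m(Y)\ge1/2$ form a compact set which does not contain $\lambda$. By upper semicontinuity, entropy attains a maximum $t$ on this set, and $t<\htop(f)$. By the claim and \eqref{eq:Bowen}, $\dim_HE\le t/a<\dim_HX$.

\smallskip
\emph{Proof of \textup{(iv)}.} Under (B), every infinite path is a $1$-path, and hence a $D$-path. If $g\in\cH_x$ and $g(v)>0$, then the $g$-process visits $v$ with positive probability, so $v$ starts a $1$-path to $x$. By \eqref{eq:Dpath}, every infinite path in $\{g>0\}$ therefore converges to $x$. By harmonicity, each such $v$ starts a path along which $g$ does not decrease.

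In the proof of the claim, replace the two trajectories after the times $t_k$ and $t_k'$ by such paths for $g$ and $g'$. Then \eqref{eq:product} holds for every $k\ge M$ with $\rho(f^{k-M}x,Y)\ge\delta$, good or not. Thus $\rho(f^kx,Y)\to0$ for every $x\in E$. For an ergodic measure of full support, almost every point has $\omega$-limit set $X$ and so lies outside $E$. \qed

\subsection{Examples and undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Consider the full shift on $q$ letters. Let $\Pi_i$, indexed by the letters, be nonnegative $q\times q$ matrices whose sum has all entries equal to $1/q$. Let $P(o)$ be uniform on $\Gamma_1$. For a word $u$ and letters $y,i,y'$, put
\[
\hP(uy,\,uiy')=\Pi_i(y,y').
\]
Then (A) holds with $R=3$, and (B) and (D) hold. Assumption (C) holds if the $i$-th row of $\Pi_i$ is positive for every $i$.

For (iii), use the alphabet $\mathbb Z/2\mathbb Z$, and let $\Pi_i(y,y')$ be $1/2$ if $i=y+y'$ and $0$ otherwise. Then $Z_n=(y_1+y_2,\dots,y_{n-1}+y_n,y_n)$ for independent uniform bits $y_k$. The sum of the letters of $Z_n$ equals $y_1$ for all $n\ge1$. This is a nonconstant invariant random variable independent of $Z_\infty$, which proves (iii).

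For (i) and (ii), split the alphabet into nonempty sets $I$ and $Q$. Let $S_i$, $i\in I$, be nonnegative rational matrices indexed by $Q$. For $i\in I$ and a small rational $\eta>0$, put
\[
\Pi_i(y,y')=\begin{cases}\eta/\#I&\text{if }y\in I,\\ \eta S_i(y,y')&\text{if }y,y'\in Q,\\ 0&\text{if }y\in Q,\ y'\in I.\end{cases}
\]
Let the matrices $\Pi_i$, $i\in Q$, be equal to each other and make up the required sum. For small $\eta$, their entries lie in $[c,1]$ for some $c>0$. So (A)--(D) hold.

\smallskip
\emph{Claim.} A point $x=x_1x_2\dots$ is in $E$ if and only if, for some $k_0$, we have $x_k\in I$ for all $k\ge k_0$, and the equations $z_k=S_{x_k}z_{k+1}$, $k\ge k_0$, have a nonzero nonnegative solution with $\sum_k\|z_k\|_1<\infty$.
\smallskip

The walk only ever changes the last letter. So $\cH_x$ consists of the normalized harmonic functions supported on $o$ and the words $x_1\dots x_{k-1}y$. Writing $v_k(y)=g(x_1\dots x_{k-1}y)$, we identify $\cH_x$ with the nonnegative solutions of
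\[
v_k=\Pi_{x_k}v_{k+1}\quad(k\ge1),\qquad\|v_1\|_1=q.
\]

Let $(v_k)$ and $(v_k')$ be two solutions, and suppose that $x_k\in Q$. Then $ctv_k'\le v_k\le c^{-1}tv_k'$, where $t=\|v_{k+1}\|_1/\|v_{k+1}'\|_1$. These inequalities pass to all smaller indices, and the normalization gives $t\ge c$. Hence, if $x_k\in Q$ infinitely often, then $g\ge c^2g'$ for all $g,g'\in\cH_x$. There is then only one minimal function in $\cH_x$, and $x\notin E$.

Suppose instead that $x_k\in I$ for $k\ge k_0$. No $\Pi_i$ has a zero column, so $\cH_x$ corresponds to the nonzero nonnegative solutions for $k\ge k_0$, up to scaling. For these $k$, the vector $\eta^kv_k$ has a constant value $y_k$ on $I$. Denote its restriction to $Q$ by $z_k$. The equations become
\[
z_k=S_{x_k}z_{k+1},\qquad y_k=y_{k+1}+\|z_{k+1}\|_1/\#I.
\]
The solutions with $z=0$ form one ray. A nonzero $z$ extends to a nonnegative solution exactly when it is summable. This proves the claim.

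For (i), take $\#Q=1$ and $S_i=(2)$ for all $i$. Then $E$ is the set of sequences that are eventually in $I$, and its dimension is $a^{-1}\log(q-1)$.

For (ii), we use the undecidability of emptiness for probabilistic automata; see \cite{Ro24}. The input consists of rational stochastic matrices $S_1,\dots,S_m$, a rational probability row vector $\pi$, a column vector $\chi$ of zeros and ones, and a rational $t\in(0,1)$. It is undecidable whether $\pi S_w\chi>t$ for some word $w$, where $S_w$ is the product along $w$. Following V.~D.~Blondel and J.~N.~Tsitsiklis \cite{BT00}, we adjoin the matrix $S_0=t^{-1}\chi\pi$. Put $I=\{0,\dots,m\}$.

If no such $w$ exists, then all products of $S_0,\dots,S_m$ have entries at most $1/t$, because $S_0S_wS_0=(\pi S_w\chi/t)S_0$. A summable solution then satisfies $z_k=S_{x_k}\cdots S_{x_{n-1}}z_n\to0$ as $n\to\infty$, so it vanishes. Thus $E=\emptyset$ and $\Phi$ is a homeomorphism. If such a $w$ exists, then $\chi$ is an eigenvector of $S_0S_w$ with eigenvalue greater than one. This gives an exponentially decaying solution along the periodic sequence $0w0w\dots$, so $E\ne\emptyset$. An algorithm as in (ii) would therefore decide emptiness.
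\end{proof}

\section{Exact dimension of the harmonic measure}\label{s:dim}

In this section, $P$ satisfies the hypotheses of Theorem~\ref{thm:dim}, and $\mu$ is the measure from Proposition~\ref{prop:mu}. For $v\in\Gamma_k$, let $A_v^*$ be the open $e^{-ak}$-neighborhood of $A_v$. By Lemma~\ref{lem:local}, each point lies in at most $C_2$ of the sets $A_v^*$, $v\in\Gamma_k$, where $C_2$ does not depend on $k$.

\subsection{Comparison of subwords}

Fix $b\ge1$. Two words of length $b$ are \emph{close} if their tiles are at distance less than $e^{-ab}$. By Lemma~\ref{lem:local}, each word is close to at most $C_3$ words, where $C_3$ does not depend on $b$. Cut $u,v\in\Gamma_k$ into $\lfloor k/b\rfloor$ consecutive blocks of length $b$ and a remainder. Write $u\sim_bv$ if corresponding blocks are close, with at most $k/b^2$ exceptions. This relation is symmetric, and
\begin{equation}\label{eq:count}
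\#\{v\in\Gamma_k:v\sim_bu\}\le(2C_3)^{k/b}(\#\alpha)^{k/b+b}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Almost surely, for all large $n$, we have $Z_n\sim_bv$ for every $v$ with $|v|=|Z_n|$ and $Z_\infty\in A_v$.
\end{lemma}

\begin{proof}
The blocks of $Z_n$ and $v$ that start after position $j$ are close if
\begin{equation}\label{eq:close}
A_{\sigma^jZ_n}\subseteq B\bigl(f^jZ_\infty,e^{-ab}\bigr).
\end{equation}
Since $l>0$, it suffices to show that \eqref{eq:close} fails for only $o(n)$ values of $j<|Z_n|$. We use the truncation argument from the proof of Maker's ergodic theorem.

For $\bQ$-almost every trajectory, there is a least time $J<\infty$ such that \eqref{eq:close} holds for all $n\ge J$ and $0\le j<L$. So for the original walk, \eqref{eq:close} holds whenever $\ell_i\le j<\ell_{i+1}$ and $n\ge\tau_i+J(\omega_i)$.

Fix $m$, and define $k$ by $\tau_k\le n<\tau_{k+1}$. If $i<k-m$, then $n>\tau_i+m$. Hence, for large $n$, the number of failures is at most
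\[
\ell_0+(|Z_n|-\ell_{k-m})+\sum_{i<k}L(\omega_i)\mathbf 1_{\{J(\omega_i)>m\}}.
\]
By Lemma~\ref{lem:regen}, the first two terms are $o(n)$. The last one, divided by $n$, tends to $\bE_\bQ(L\mathbf 1_{\{J>m\}})/\bE_\bQ\tau$. This tends to zero as $m\to\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dim} and~\ref{thm:inv}}

Write $H=h_\mu(f)$. The drift exists and lies in $(0,\infty)$ by Lemma~\ref{lem:regen}.

\smallskip
\emph{Step 1: the local dimension of $\nu$ is $H/a$.} Let $m_1,m_2$ be probability measures on $X$. The tiles of level $k$ with $m_1(A_v)\le k^{-2}m_2(A_v^*)$ have total $m_1$-measure at most $C_2k^{-2}$. So for $m_1$-almost every $x$ and all large $k$,
\[
m_2\bigl(B(x,e^{-ak})\bigr)\le k^2m_1\bigl(B(x,2C_0e^{-ak})\bigr).
\]
Apply this to $(\mu,\nu)$ and to $(\nu,\mu)$. Since $\nu\ll\mu$, the assertion follows from \eqref{eq:BK}.

For the next two steps, fix $\eta>0$. Choose $b$ so that the right side of \eqref{eq:count} is at most $Ce^{\eta k}$. By \eqref{eq:BK}, almost surely, for all large $k$ and all $v\in\Gamma_k$ with $Z_\infty\in A_v$,
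\begin{equation}\label{eq:typical}
\mu(A_v^*)\ge e^{-(H+\eta)k}\qquad\text{and}\qquad\mu(A_v)\le e^{-(H-\eta)k}.
\end{equation}

\smallskip
\emph{Step 2: the upper bound for the entropy.} At most $C_2e^{(H+\eta)k}$ words of level $k$ satisfy \eqref{eq:typical}. Let $W_n$ be the set of words of level at most $(l+\eta)n$ that are related by $\sim_b$ to a word satisfying \eqref{eq:typical}. Then $\#W_n\le Ce^{(H+2\eta)(l+\eta)n}$. By Lemma~\ref{lem:blocks}, almost surely $Z_n\in W_n$ for large $n$. On the other hand,
\[
\bP\bigl(Z_n\in W_n,\ \#W_n\cdot\hP^{(n)}(o,Z_n)\le e^{-\eta n}\bigr)\le e^{-\eta n}.
\]
By the Borel--Cantelli lemma, almost surely
\[
\limsup_{n\to\infty}-\frac1n\log\hP^{(n)}(o,Z_n)\le(H+2\eta)(l+\eta)+\eta.
\]

\smallskip
\emph{Step 3: the lower bound for the Green drift.} Call $u\in\Gamma_k$ \emph{heavy} if $G(o,u)\ge e^{-(H-3\eta)k}$. By \eqref{eq:green}, there are at most $Ce^{(H-3\eta)k}$ heavy words of level $k$. Consider the words $v\in\Gamma_k$ that satisfy \eqref{eq:typical} and are related to a heavy word. Their tiles have total $\mu$-measure at most
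\[
Ce^{(H-3\eta)k}\,e^{\eta k}\,e^{-(H-\eta)k}=Ce^{-\eta k}.
\]
So $\mu$-almost every point, and hence almost surely $Z_\infty$, lies in such a tile for only finitely many $k$. By Lemma~\ref{lem:blocks}, $Z_n$ is not heavy for large $n$. Thus almost surely
\[
\liminf_{n\to\infty}-\frac1n\log G(o,Z_n)\ge(H-3\eta)l.
\]

\smallskip
\emph{Step 4: conclusion.} We have $\hP^{(n)}\le G$. Letting $\eta\to0$ in Steps 2 and 3, we find that $h$ and $l_G$ exist and equal $Hl$. By Step 1, the local dimension of $\nu$ is $h/(al)$.

For convergence in $L^1$, put $c=\log(2\#\alpha)$. For $t>0$,
\[
\bP\bigl(-\log\hP^{(n)}(o,Z_n)>c|Z_n|+t\bigr)\le\sum_{u\in\Gamma}e^{-c|u|-t}\le2e^{-t}.
\]
The variables $|Z_n|/n$ are uniformly integrable by the proof of Lemma~\ref{lem:regen}. Hence so are the variables $-\frac1n\log\hP^{(n)}(o,Z_n)$. This completes the proof of Theorem~\ref{thm:dim}.

Distinct ergodic measures are mutually singular, so $\mu$ is the only one with $\nu\ll\mu$. We have $h/l=h_\mu(f)\le\htop(f)$. Equality holds if and only if $\mu=\lambda$, that is, if and only if $\nu\ll\lambda$. Together with Proposition~\ref{prop:mu}, this proves Theorem~\ref{thm:inv}. \qed

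\begin{rem}\label{rem:moment}
Exact dimensionality can fail when $\bE|Z_1|=\infty$. On the full shift on two letters, let $Z_n$ be a concatenation of $n$ independent words. Each has length $2^{2^j}$ with probability $2^{-j}$, $j\ge1$. According to a fair coin, it is either a string of zeros or uniformly distributed. Then (D) holds and the walk converges. Almost surely, the longest of the first $n$ words eventually has length at least $n^2$. So whenever word $n+1$ sets a length record and $n$ is large, its length $k$ is at least $n|Z_n|$. Both outcomes of the coin occur at infinitely many records.

At a record made of zeros, $\nu(A_{Z_{n+1}})\ge8^{-|Z_n|}/(2\log_2k)=e^{-o(k)}$. So the lower local dimension is almost surely zero. Now fix $t<1$. At most $2^{tm}$ cylinders of length $m$ have measure at least $2^{-tm}$. A uniform word of length $k\ge n|Z_n|$ leads to one of these with conditional probability at most $2^{t(1+1/n)k-k}$, which is exponentially small in $n$. So the upper local dimension is almost surely $\dim_HX$.
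\end{rem}

\end{document}
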